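\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Constructing a chaotic system of low degree with any number of equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-dimensional systems with any preassigned number of equilibria are known to show chaos in simulations. This paper constructs polynomial systems for which the strange attractor is proved to exist, and finds the degree that they need. First, quadratic systems with no equilibrium, and with a stable equilibrium as the only one, are shown to have H\'enon-like attractors. Next, a chaotic system of degree at most $d\ge2$ with exactly $n$ equilibria, all nondegenerate, is shown to exist if and only if $n\le d^3$. Then, every nonzero polynomial system is made chaotic, without changing its set of equilibria, by raising its degree by at most two. Finally, the least degree of a chaotic system with exactly $n$ equilibria, all stable, is found to be $2\sqrt{n/3}+O(1)$, with upper and lower bounds that differ by four.
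\end{abstract}

\maketitle

\noindent{\bf How complicated must the equations of a chaotic flow be, once its equilibria have been chosen? For 3D polynomial systems, this article shows that algebra sets almost the whole price. A degree of about $n^{1/3}$ is needed for $n$ equilibria, and a degree of about $2\sqrt{n/3}$ if all of them are to be stable. Chaos itself adds at most two to the degree.}

\section{Introduction}

Consider an autonomous system $\dot\bx=F(\bx)$, $\bx=(x,y,z)\in\R^3$, with polynomial components. Its \emph{degree} is the largest degree of a component. An equilibrium is \emph{nondegenerate} if the Jacobian there is invertible, \emph{stable} if it is asymptotically stable, and a \emph{sink} if all Jacobian eigenvalues have negative real parts. A \emph{strange attractor} is a compact invariant set, other than a single orbit, whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. A system is called \emph{chaotic} if it has one. The attractor is \emph{hidden} if its basin avoids a neighborhood of every equilibrium \cite{LK}. This is automatic when there is no unstable equilibrium.

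Wang and Chen \cite{WC13} asked whether a chaotic system can have any preassigned number of equilibria, and whether these can all be stable. They imposed an $n$-fold rotation symmetry on a quadratic system with one stable equilibrium \cite{WC12}; see also \cite{ZS}. The resulting systems are rational, are singular on the symmetry axis, and have a component of degree $2n$. Their chaos was observed numerically. Numerical work has also produced many systems with no equilibrium \cite{JSG}, with only stable equilibria \cite{YWC,MJSG}, with one equilibrium of any hyperbolic type \cite{Sprott}, and with a line or a circle of equilibria \cite{JS,GP}.

Less has been proved. A topological horseshoe in the system of \cite{WC12} was found with computer assistance \cite{HLY}, and the Falkner--Skan equation, which has no equilibrium, has complicated invariant sets \cite{HT,SS}. Neither result gives an attractor. The recent construction of hidden chaos in chemical systems \cite{Plesa} assumes that a given system is robustly chaotic. Apart from chaos, Sontag \cite{Sontag} constructed polynomial systems with prescribed sinks and no other equilibria, with a degree at least linear in their number. Khovanskii \cite{Kh} gave sharp bounds for the sum of the indices of the equilibria in terms of the degree. Thus, two questions remain. Can one prove that a strange attractor is compatible with any choice of equilibria? What is the least degree for which this is possible?

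This paper answers the first question, and answers the second up to an additive constant. Theorems \ref{t:none} and \ref{t:one} treat quadratic systems with no equilibrium and with one sink. Theorem \ref{t:any} shows that the least degree for $n$ nondegenerate equilibria is exactly $\max\{2,\lceil n^{1/3}\rceil\}$. Theorem \ref{t:set} adds a strange attractor to any nonzero polynomial system while keeping its equilibria. Theorem \ref{t:stable} shows that the least degree for $n$ equilibria, all stable, lies between $2\sqrt{n/3}-\frac13$ and $2\sqrt{n/3}+5$. The only computer-assisted ingredient is Tucker's theorem on the Lorenz attractor, which is used in Theorem \ref{t:any} alone.

\section{Chaotic system with no equilibrium}

Consider the quadratic system
\begin{equation}\label{seed}
\left\{
\begin{array}{l}
\dot x=(2z-\gamma)x-\frac12y+c_1\\
\dot y=\frac12x+(2z-\gamma)y+c_2\\
\dot z=1+z^2+2xz-2x^2+Ky^2\,,
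\end{array}
\right.
\end{equation}
where $\gamma,K>0$. Denote its right-hand side by $S=(S_1,S_2,S_3)$. With $\zeta=x+iy$, $b=-\gamma+i/2$ and $c=c_1+ic_2$, the first two equations read $\dot\zeta=(2z+b)\zeta+c$.

Put $\nu=|2z+b|^2\ge\frac14$. One has $S_3\ge1-3|\zeta|^2$ and $\nu|\zeta|^2\le2(S_1^2+S_2^2)+2|c|^2$. Hence
\begin{equation}\label{pos}
\nu S_3+6(S_1^2+S_2^2)\ge\nu-6|c|^2>0\qquad\text{when }|c|\le\tfrac1{10}\,.
\end{equation}
In particular, system (\ref{seed}) then has no equilibrium.

When $c=0$, the $z$-axis is an orbit that runs from $-\infty$ to $+\infty$ in time $\pi$. When $c$ is small, some nearby orbits follow the axis upwards, leave it, make a large turn, and come back along its lower half. Their return map to the disc $\{z=0,\ |\zeta|<\frac12\}$, which is transverse to the flow, has an explicit limit.

\begin{lemma}\label{l:return}
Fix $\gamma$ and $K$, and let $c=\varepsilon\hat c$. Introduce a coordinate $\eta=\eta_1+i\eta_2$ on the plane $z=0$ by
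\[
\eta=e^{\pi b/2}\,\frac{\zeta}{\varepsilon}+\hat c\int_0^{\pi/2}e^{b(\pi/2-t)}\cos^2t\,dt\,.
\]
As $\varepsilon\to0^+$, the return map converges to
\begin{equation}\label{T}
T(\eta)=e^{\pi b}\exp\Big(-\frac{2\pi\eta_1}{\sqrt{\eta_1^2-K\eta_2^2}}\Big)\,\eta+\Gamma\hat c\,,
\qquad
\Gamma=\frac{2(e^{\pi b}-1)}{b(b^2+4)}\neq0\,.
\end{equation}
The convergence holds with all derivatives in $(\eta,\hat c)$, uniformly on compact subsets of $\{\eta_1>\sqrt K|\eta_2|\}\times\C$.
\end{lemma}

\begin{proof}
We use a substitution of Ermakov--Pinney type \cite{Pinney}. Let $\omega=\omega_1+i\omega_2$ and $p=2\omega_1^2-K\omega_2^2$. Every solution with $u>0$ of
\begin{equation}\label{lift}
\dot u=v,\qquad
\dot v=-u+\frac{2\varepsilon\omega_1v}{u^2}+\frac{\varepsilon^2p}{u^3},\qquad
\dot\omega=b\omega+\hat cu^2
\end{equation}
gives a solution $\zeta=\varepsilon\omega/u^2$, $z=-v/u$ of (\ref{seed}). Start from $u=1$, $v=0$, $\omega=\zeta/\varepsilon$. The limiting motion has three stages.

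In the first stage, set $\varepsilon=0$ in (\ref{lift}). Then $u=\cos t$, and at $t=\pi/2$ one has $u=0$, $v=-1$ and $\omega=\eta$.

In the second stage, use $\sigma=\varepsilon/u$ and a new time $s$ with $dt=(u^2/\varepsilon)\,ds$. Then
\begin{equation}\label{bounce}
\frac{d\sigma}{ds}=-v,\qquad
\frac{dv}{ds}=2\omega_1v+p\sigma-\frac{\varepsilon^2}{\sigma^3},\qquad
\frac{d\omega}{ds}=\frac{\varepsilon}{\sigma^2}\Big(b\omega+\frac{\hat c\varepsilon^2}{\sigma^2}\Big).
\end{equation}
For $\varepsilon=0$, $\omega=\eta$ is constant and $\sigma''=2\eta_1\sigma'-p\sigma$. The solution starting from $\sigma=0$, $v=-1$ is
\[
\sigma=\Omega^{-1}e^{\eta_1s}\sin\Omega s,\qquad \Omega=\sqrt{\eta_1^2-K\eta_2^2}\,.
\]
It returns to $\sigma=0$ with $v=\kappa:=e^{\pi\eta_1/\Omega}$.

In the third stage, set $\varepsilon=0$ in (\ref{lift}) again. Now $u=\kappa\sin t$, and the plane $z=0$ is reached at $t=\pi/2$, with
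\[
\frac\zeta\varepsilon=\frac{\omega}{\kappa^2}=\kappa^{-2}e^{\pi b/2}\eta+\hat c\int_0^{\pi/2}e^{b(\pi/2-t)}\sin^2t\,dt\,.
\]
The $\eta$-coordinate of this point is $\kappa^{-2}e^{\pi b}\eta+\hat c\int_0^\pi e^{b(\pi-t)}\sin^2t\,dt$, which equals (\ref{T}).

It remains to justify the limit. Fix small $u_0,\sigma_0>0$. Where $u\ge u_0$, system (\ref{lift}) is a regular perturbation of its limit. The same holds for (\ref{bounce}) where $\sigma\ge\sigma_0$. The limit orbits cross the sections $u=u_0$ and $\sigma=\sigma_0$ transversally, and they cross $v=0$ transversally at the end. So only the two passages through $\varepsilon/\sigma_0\le u\le u_0$ need attention. There $v$ is close to $-1$ or to $\kappa$, and $\xi=(v,\omega)$ satisfies
\[
\frac{d\xi}{du}=f(u,\xi)+\frac{\varepsilon}{u^2}\,g\Big(\frac\varepsilon u,\xi\Big),\qquad
f=\Big(-\frac uv,\frac{b\omega+\hat cu^2}{v}\Big),\qquad
g(\sigma,\xi)=\Big(2\omega_1+\frac{\sigma p}{v},0\Big).
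\]
For $\sqrt\varepsilon\le u\le u_0$, the second term and each of its derivatives in $(\xi,\hat c)$ are $O(\varepsilon/u^2)$, so their integrals are $O(\sqrt\varepsilon)$. On the rest of the passage one has $\sqrt\varepsilon\le\sigma\le\sigma_0$ and
\[
\frac{d\xi}{d\sigma}=-g(\sigma,\xi)-\frac\varepsilon{\sigma^2}f\Big(\frac\varepsilon\sigma,\xi\Big),
\]
where the last term obeys the same estimate. Apply Gronwall's inequality to these two equations and to their variational equations of each order. It shows that each passage converges, with all derivatives, to the composition of the flows of $d\xi/du=f$ and $d\xi/d\sigma=-g$, joined at $u=\sigma=0$. This is how the stages were joined above.

Finally, the only other crossing of $z=0$ takes place in the second stage, where $|\zeta|=\sigma^2|\omega|/\varepsilon$ is large. So the map just computed is the first return to the disc.
\end{proof}

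Now recall the theorem of Mora and Viana \cite{MV}, which extends that of Benedicks and Carleson \cite{BC}; see also \cite{WY}. There are $\beta_0>0$ and an integer $k$ with the following property. Let $0<\beta<\beta_0$, and let a smooth family of embeddings of $[-2,2]^2$ in the plane, with parameter $a\in[1,3]$, be sufficiently $C^k$-close in $(a,X,Y)$ to the H\'enon family
\[
H_a(X,Y)=(1-aX^2+\beta Y,\,-\beta X)\,.
\]
Then it has a strange attractor for a set of $a$ of positive Lebesgue measure. This theorem is usually applied by rescaling near a homoclinic tangency \cite{PT}, as was done recently for the R\"ossler system \cite{Caby}. Here the rescaling can be applied directly to (\ref{T}).

\begin{theorem}\label{t:none}
There are $\gamma,K>0$ and a smooth function $c(a)$ on $[1,3]$, with $|c(a)|\le\frac1{10}$, such that the corresponding systems $S_a$ in (\ref{seed}) have no equilibrium and are chaotic for a set of $a$ of positive measure. Moreover, there is a closed ball $B$ such that every smooth family of systems sufficiently close to $S_a$ in $C^{k+1}([1,3]\times B)$ is chaotic for a set of $a$ of positive measure.
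\end{theorem}

\begin{proof}
Choose $\gamma$ so that $\beta:=e^{-\pi\gamma-2\pi}<\beta_0$. Put
\[
\alpha=\frac{a}{\pi\beta K},\qquad \eta=1+\alpha(Y+iX),\qquad \Gamma\hat c=1+i(\alpha-\beta)\,.
\]
As $K\to\infty$, one has $\pi K\eta_2^2/\eta_1^2=(a\alpha/\beta)X^2+O(\alpha^2)$. Since $e^{\pi b}=ie^{-\pi\gamma}$, formula (\ref{T}) gives
\begin{align*}
T(\eta)&=i\beta\Big(1-\frac{a\alpha}{\beta}X^2+O(\alpha^2)\Big)(1+\alpha Y+i\alpha X)+1+i(\alpha-\beta)\\
&=1-\alpha\beta X+i\alpha(1-aX^2+\beta Y)+O(\alpha^2)\,.
\end{align*}
These estimates hold with all derivatives in $(a,X,Y)$. So, in the coordinates $(X,Y)$, the map $T$ is $H_a+O(1/K)$.

Fix $K$ large, and then $\varepsilon$ small. By Lemma \ref{l:return}, the return maps of $S_a$ satisfy the hypothesis of the Mora--Viana theorem, and $|c|\le\frac1{10}$. The orbit segments defining these maps lie inside some ball $B$ and have bounded duration. Hence the hypothesis also holds for all nearby families, and a strange attractor of the return map suspends to one of the flow.
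\end{proof}

The family $S_a$ is fixed from now on.

\section{Chaotic systems with one stable equilibrium and with two equilibria}

System (\ref{seed}) has two zeros at infinity, and a small perturbation can bring in one or both of them. Here and below, the \emph{projective zeros} of a system of degree at most $d$ are the common zeros of its components, homogenized to degree $d$.

Let $q$ be a real polynomial of degree at most two, and consider the quadratic system
\begin{equation}\label{pert}
\dot\bx=S_a(\bx)+\delta\,\big(0,\;x^2q(y/x),\;0\big)\,.
\end{equation}

\begin{theorem}\label{t:one}
For suitable $q$, $\delta$ and $a$, system (\ref{pert}) is chaotic and has exactly one equilibrium, which is a sink. For another choice, it is chaotic and has exactly two equilibria, both nondegenerate.
\end{theorem}

\begin{proof}
By Theorem \ref{t:none}, it suffices to establish the claims about equilibria for small $\delta>0$, uniformly in $a$. The quadratic part of $S_a$ is
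\begin{equation}\label{Q}
Q=(2xz,\;2yz,\;z^2+2xz-2x^2+Ky^2)\,.
\end{equation}
So the only real projective zeros of $S_a$ are the two directions $z=0$, $y=\pm\tau_0x$, where $\tau_0=\sqrt{2/K}$. In the chart $\tau=y/x$, $Z=z/x$, $w=1/x$, the zeros of (\ref{pert}) are given by
\begin{equation}\label{chart}
\left\{
\begin{array}{l}
\frac12(1+\tau^2)w+(c_2-\tau c_1)w^2+\delta q(\tau)=0\\
2Z-\gamma w-\frac12\tau w+c_1w^2=0\\
w^2+Z^2+2Z-2+K\tau^2=0\,.
\end{array}
\right.
\end{equation}
For $\delta=0$, the solutions $(w,Z,\tau)=(0,0,\pm\tau_0)$ are simple. By compactness of $\R P^3$, system (\ref{pert}) has exactly two real projective zeros for small $\delta$. Both are simple, and they satisfy
\[
w=-\delta q(\pm\tau_0)/h+O(\delta^2),\qquad h=\tfrac12(1+\tau_0^2)\,.
\]
If $q\equiv1$, both are finite. This proves the second assertion.

For the first, choose $q(-\tau_0)=0$, $q(\tau_0)=1$ and $q'(\tau_0)=\Lambda$. Then $(0,0,-\tau_0)$ still solves (\ref{chart}), so this zero stays at infinity. The other one is the unique equilibrium. As $\delta\to0^+$, it satisfies
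\[
x=-L,\qquad \delta L\to h,\qquad \tau\to\tau_0,\qquad z\to z_*:=\tfrac12\gamma+\tfrac14\tau_0\,.
\]
In the coordinates $(s,\tau,z)$, with $s=\log|x|$, the system becomes
\begin{gather*}
\dot s=2z-\gamma-\frac\tau2+\frac{c_1}x,\qquad
\dot\tau=\frac{1+\tau^2}2+\frac{c_2-\tau c_1}x+\delta xq(\tau),\\
\dot z=1+z^2+2xz-x^2(2-K\tau^2)\,.
\end{gather*}
Put $\mu=h\Lambda-\tau_0$. Using $\dot z=0$ to simplify the lower left entry, the Jacobian at the equilibrium is
\[
\left[\begin{array}{ccc}
O(1/L)&-\frac12&2\\
-h+o(1)&-\mu+o(1)&0\\
2z_*L+o(L)&\;2K\tau_0L^2+o(L^2)\;&-2L+O(1)
\end{array}\right].
\]
Its characteristic polynomial $\lambda^3+\chi_2\lambda^2+\chi_1\lambda+\chi_0$ has
\[
\chi_2=2L+O(1),\qquad \chi_1=2(\mu-2z_*)L+o(L),\qquad \chi_0=4hK\tau_0L^2+o(L^2)\,.
\]
Fix $\Lambda$ so large that $\mu>2z_*+hK\tau_0$. For small $\delta$, the Routh--Hurwitz conditions $\chi_2>0$, $\chi_0>0$ and $\chi_2\chi_1>\chi_0$ then hold.
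\end{proof}

\section{Chaotic system with any number of equilibria}

By B\'ezout's theorem, a system of degree at most $d$ has at most $d^3$ nondegenerate equilibria. Chaos imposes no further restriction on their number.

\begin{theorem}\label{t:any}
Let $d\ge2$ and $n\ge0$. There is a chaotic system of degree at most $d$ with exactly $n$ equilibria, all nondegenerate, if and only if $n\le d^3$.
\end{theorem}

The cases $n\le2$ were settled above. For $n\ge3$, we perturb the Lorenz system, written as
\begin{equation}\label{lorenz}
\dot\bx=(10F_1,\;F_2-F_1,\;F_3),\qquad F=F^0:=\big(y-x,\;x(27-z),\;xy-\tfrac83z\big)\,.
\end{equation}
Tucker \cite{Tucker} proved that it has a robust strange attractor; see \cite{APPV} for the ergodic properties of such attractors. In particular, (\ref{lorenz}) is chaotic for every triple $F$ of degree at most $d$ whose coefficients are close enough to those of $F^0$. The following lemma, a standard discriminant argument, supplies the intermediate numbers of zeros.

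\begin{lemma}\label{l:path}
Let $\mathcal U$ be a convex open set of real triples of degree at most $d$, where $d\ge2$. Suppose that two of its members have exactly $n_0$ and $n_1$ real projective zeros, all simple. If $n_0\le n\le n_1$ and $n\equiv d\pmod 2$, then some member has exactly $n$ real projective zeros, all simple and finite.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of complex triples with a non-simple zero in $\C P^3$. It is an irreducible proper subvariety, being the image of the irreducible variety of pairs consisting of a triple and a non-simple zero of it.

The members of $\Delta$ with exactly $d^3-1$ distinct zeros form a Zariski open subset of $\Delta$. This subset is nonempty. Indeed, take $g$ of degree $d$ with simple roots and $d-1$ distinct critical values. Take an affine function $\ell(x,y)$ that equals a critical value of $g$ at exactly one common zero of $g(x)$ and $g(y)$. Then $(g(x),g(y),g(z)-\ell)$ is such a member.

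So the rest of $\Delta$ has codimension at least two in the space of triples, and removing it leaves $\mathcal U$ connected. Near each remaining triple there is at most one double zero, which splits into two real or two conjugate zeros. Hence, off $\Delta$, the number of real zeros locally takes at most two values, differing by $2$. It always has the parity of $d$. By connectedness, no value of this parity is skipped. Finally, a small perturbation moves the two given triples off $\Delta$, and moves real zeros off the plane at infinity, without changing these numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
For $3\le n\le8$, take
\[
F=\big((y-x)(1-\varepsilon\ell),\;x(27-z),\;xy-\tfrac83z+\delta z^2\big)
\]
with $\varepsilon>0$ small. The first two components vanish together on two or four lines. Solving the third equation on these lines gives the counts in Table \ref{tab}, and all the zeros are simple. This settles $d=2$.

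\begin{table}[h]
\caption{Numbers of equilibria of the quadratic perturbations of system (\ref{lorenz})}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 &\ $\ell=0$\ &\ $\ell=y$\ &\ $\ell=y-x$\ \\ \hline
$\delta=0$&3&5&6\\
\ $\delta>0$ small\ &4&7&8\\ \hline
\end{tabular}
\end{center}
\end{table}

Let $d\ge3$, and write $F^h(\bx,t)$ for the homogenization of $F$. Choose $R$ large, and then a small convex open neighborhood $\mathcal U$ of $F^0$, so that two conditions hold for every $F\in\mathcal U$. First, $F$ has exactly three zeros with $|\bx|\le R$. Second, the triple $F^h(\bx,1+\ell(\bx))$ gives a chaotic system for every linear form $\ell$ of norm less than $2/R$.

A member of $\mathcal U$ with $d^3$ real zeros is
\begin{gather*}
F_1=(y-x)\prod_{i=1}^{d-1}\Big(1-\frac{y-x}{w_i}\Big),\qquad
F_2=x(27-z)\prod_{j=2}^{d-1}\Big(1-\frac z{z_j}\Big),\\
F_3=\big(xy-\tfrac83z+\delta z^2\big)\prod_{l=1}^{d-2}\Big(1-\frac{x+z}{u_l}\Big).
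\end{gather*}
Here one first chooses distinct large $w_i,z_j>0$, then a small $\delta>0$, and then distinct and still larger $u_l$. Put $w_0=0$ and $z_1=27$. The set $F_1=F_2=0$ consists of $d^2$ lines. On the line $x=0$, $y=w_i$, the roots of $F_3$ are $z=0$, $z=8/(3\delta)$ and $z=u_l$. On the line $y=x+w_i$, $z=z_j$, they are $x=u_l-z_j$ and the two real solutions of
\[
x(x+w_i)=z_j\big(\tfrac83-\delta z_j\big)>0\,.
\]
None of these points lies on two lines, so there are $d^3$ simple zeros.

Next, $\mathcal U$ has a member with few real projective zeros, all simple. If $d$ is even, multiply the quadratic triple with eight zeros by $(1+\varepsilon|\bx|^2)^{(d-2)/2}$. If $d$ is odd, add $-\varepsilon|\bx|^{d-1}(\bx-\bx_*)$ to the Lorenz field, where $\bx_*=(0,0,38)$. The new field has no real zero at infinity. Taking its scalar product with $\bx-\bx_*$ shows that its equilibria satisfy $10x^2+y^2+\frac83z(z-38)\le0$. So it has exactly three for small $\varepsilon$.

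Lemma \ref{l:path} now gives every $n\equiv d\pmod2$ with $8\le n\le d^3$. For the other parity, take $F\in\mathcal U$ with $n+1$ real projective zeros $\bx_0,\dots,\bx_n$, all simple and finite. One of them, say $\bx_0$, has $|\bx_0|>R$. Choose $\ell$ of norm less than $2/R$ with $\ell(\bx_0)=1$ and $\ell(\bx_j)\ne1$ for $j\ge1$. The zeros of $F^h(\bx,1+\ell(\bx))$ in $\R^3$ are exactly the $n$ points $\bx_j/(1-\ell(\bx_j))$, $j\ge1$, and they are simple.
\end{proof}

\section{Chaotic system with any set of equilibria}

The attractor of system (\ref{seed}) can be inserted into any other system. To do so, multiply that system by a matrix which is invertible everywhere.

\begin{theorem}\label{t:set}
Let $E\not\equiv0$ be a polynomial vector field of degree $m$, and let $\mathcal K\subset\R^3$ be compact. There is a $3\times3$ matrix $A(\bx)$ of polynomials of degree at most two, with $\det A>0$ on $\R^3$ and as close as desired to the identity on $\mathcal K$, such that
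\begin{equation}\label{AE}
\dot\bx=A(\bx)E(\bx)
\end{equation}
is chaotic. This system has degree at most $m+2$ and has exactly the same equilibria as $\dot\bx=E(\bx)$.
\end{theorem}

\begin{proof}
With $S=S_a$ and $\nu$ as in (\ref{pos}), put
\[
M_a=\left[\begin{array}{ccc}
\nu&0&S_1\\0&\nu&S_2\\-6S_1&-6S_2&S_3
\end{array}\right].
\]
Its third column is $S_a$. By (\ref{pos}), $\det M_a=\nu\,[\nu S_3+6(S_1^2+S_2^2)]>0$ everywhere. Its homogeneous quadratic part $M$ does not depend on $a$, has the vector $Q$ of (\ref{Q}) as its third column, and satisfies
\[
\det M=16z^4\big(z^2+2xz+4x^2+(K+6)y^2\big)>0\qquad\text{for }z\neq0\,.
\]

At the point $(x,0,1)$, the scalar product of the position vector with $Q$ is $1+2x$. So the angle between these two vectors passes from $0$ to $\pi/2$ as $x$ goes from $0$ to $-\frac12$. Since $Q$ is even, every angle in $[0,\pi]$ occurs at some point with $z\ne0$.

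Let $E_m$ be the part of $E$ of degree $m$, and choose a unit vector $\mathbf e$ with $E_m(\mathbf e)\neq0$. By the preceding paragraph, there are a unit vector $\mathbf p$ with nonzero third coordinate, an orthogonal matrix $G$ and a number $\kappa>0$ such that
\[
G\mathbf e=-\mathbf p,\qquad GE_m(\mathbf e)=\kappa\,Q(\mathbf p)\,.
\]
For $R$ large and $0<\lambda\le1$, define
\[
\by=R\mathbf p+\lambda G\bx,\qquad A_a(\bx)=G^{T}M_a(\by)\,M_a(R\mathbf p)^{-1}G\,.
\]
This matrix has degree at most two and positive determinant. In the coordinates $\by$, system (\ref{AE}) reads
\[
\dot\by=\lambda\,M_a(\by)\,M_a(R\mathbf p)^{-1}\,G\,E\Big(\frac R\lambda\Big(\mathbf e+\frac{G^T\by}R\Big)\Big).
\]
As $R\to\infty$, the last factor is $(R/\lambda)^m[E_m(\mathbf e)+O(1/R)]$, and $R^2M_a(R\mathbf p)^{-1}=M(\mathbf p)^{-1}+O(1/R)$. Both estimates hold with all derivatives on $[1,3]\times B$, uniformly in $\lambda$. Also, $M(\mathbf p)^{-1}Q(\mathbf p)=(0,0,1)^T$. Therefore, after a constant positive rescaling of time,
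\[
\dot\by=S_a(\by)+O(1/R)\,.
\]
Fix $R$ so large that Theorem \ref{t:none} applies for every $\lambda\in(0,1]$. Then $A_a=I+O(\lambda)$ on $\mathcal K$, uniformly in $a$. Choose $\lambda$ small, and finally choose a value of $a$ for which the system is chaotic.
\end{proof}

At an equilibrium $\bx_0\in\mathcal K$, the new Jacobian is $A(\bx_0)DE(\bx_0)$, which is close to the old one. So the types of any finitely many hyperbolic equilibria can be kept.

\begin{corollary}
Every real algebraic subset of $\R^3$, other than $\R^3$ itself, is the set of equilibria of a chaotic polynomial system. If the set is finite, the Jacobians at its points can be made arbitrarily close to any preassigned invertible matrices. In particular, the stability type of each point can be chosen independently.
\end{corollary}

\begin{proof}
Such a set is the zero set of one nonzero polynomial $f$, so Theorem \ref{t:set} applies to $E=(f,0,0)$.

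Now let points $\bx_i=(x_i,y_i,z_i)$ and invertible matrices $J_i$ be given. As in \cite{Sontag}, choose linear coordinates in which the $x_i$ are distinct, and polynomials with $g_1(x_i)=y_i$ and $g_2(x_i)=z_i$. Put
\[
E^0=\Big(\prod_i(x-x_i),\;h(x)(y-g_1(x)),\;z-g_2(x)\Big),
\]
where the polynomial $h$ is chosen so that $\det DE^0(\bx_i)=\det J_i$. The zeros of $E^0$ are exactly the $\bx_i$. Each matrix $J_iDE^0(\bx_i)^{-1}$ has determinant $1$, so it is a product of elementary shear matrices. In each of these, multiply the off-diagonal entry by the Lagrange polynomial that is $1$ at $x_i$ and $0$ at the other $x_j$. The product of all the resulting matrices is a polynomial matrix $C(x)$ with determinant $1$. The field $E=CE^0$ has the same zeros as $E^0$, and $DE(\bx_i)=J_i$. Apply Theorem \ref{t:set} to it.
\end{proof}

\section{Chaotic system with any number of stable equilibria}

When all equilibria must be stable, far fewer than $d^3$ of them are possible. Put
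\[
N(d)=d^2-\lfloor d/2\rfloor^2,\qquad\text{so that}\qquad \tfrac34d^2\le N(d)<\tfrac34\big(d+\tfrac13\big)^2\,.
\]
The next lemma is a form of the Petrovskii--Oleinik inequality. Its method is theirs, as developed by Khovanskii \cite{Kh}, and a proof is included for completeness.

\begin{lemma}\label{l:upper}
If all equilibria of a system of degree at most $d$ are stable, then there are at most $N(d)$ of them.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. The equilibria form a discrete algebraic set, so their number $n$ is finite. Each has index $-1$ \cite[\S52]{KZ}. Hence $F/|F|$ has topological degree $-n$ on a large sphere $g:=|\bx|^2-R^2=0$.

A small perturbation of $F$ keeps this degree. So we may assume that $F_1=F_2=g=0$ has a set $\mathcal Z$ of $2d^2$ distinct solutions in $\C^3$, and that $F_3\ne0$ on $\mathcal Z$. Let $\mathcal J$ be the Jacobian determinant of $(F_1,F_2,g)$. Counting the preimages of both poles $(0,0,\pm1)$ gives
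\[
\sum_{\bx\in\mathcal Z\cap\R^3}\operatorname{sign}(F_3\mathcal J)(\bx)=-2n\,.
\]
The functions $f:\mathcal Z\to\C$ that commute with conjugation form a real vector space of dimension $2d^2$. On it, consider the nondegenerate quadratic form
\[
\Phi(f)=\sum_{\bx\in\mathcal Z}\frac{F_3(\bx)f(\bx)^2}{\mathcal J(\bx)}\,.
\]
Conjugate pairs contribute nothing to its signature, which is therefore $-2n$.

The Euler--Jacobi formula states that $\sum_{\mathcal Z}h/\mathcal J=0$ for every polynomial $h$ of degree at most $2d-2$ \cite[Ch.~5]{GH}. So $\Phi$ vanishes on the real polynomials of degree at most $l=\lfloor d/2\rfloor-1$. By Max Noether's theorem \cite[Ch.~5]{GH}, a polynomial of degree less than $d$ that vanishes on $\mathcal Z$ is a multiple of $g$. These polynomials therefore give an isotropic subspace of dimension $\binom{l+3}3-\binom{l+1}3=\lfloor d/2\rfloor^2$. It follows that $2n\le2d^2-2\lfloor d/2\rfloor^2$.
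\end{proof}

To approach this bound, we place sinks on concentric circles in the $\zeta$-plane. Take integers $1\le k_1<\dots<k_J\le m$ and a large number $R$. Put $k_0=0$, $C_0=1$ and
\[
r_j=R^{2j},\qquad C_j=C_{j-1}R^{-(2j-1)(k_j-k_{j-1})}\qquad(1\le j\le J)\,.
\]
Define real polynomials $U,V,P$ in $(x,y)$ by
\[
U+iV=i+\sum_{j\text{ odd}}C_j\zeta^{k_j}+\sum_{j\text{ even}}C_j\bar\zeta^{\,k_j},\qquad
P=\prod_{j=1}^J\Big(1-\frac{|\zeta|^2}{r_j^2}\Big),
\]
where $1\le j\le J$ in the sums, and let $D=U-V$. Consider the system
\begin{equation}\label{rings}
\left\{
\begin{array}{l}
\dot\zeta=\zeta\,(1+zD+iP)\\
\dot z=\varepsilon\,(V-\mu zP)\,,
\end{array}
\right.
\qquad \mu\in\{0,\tfrac12\}\,.
\end{equation}
Its degree is at most $\max\{m+2,\,2J+1\}$. The case $J=0$ is allowed.

\begin{lemma}\label{l:rings}
If $R$ is large, and then $\varepsilon>0$ is small, system (\ref{rings}) has exactly $2(k_1+\dots+k_J)+2\mu$ equilibria, and all of them are sinks.
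\end{lemma}

\begin{proof}
On the axis $\zeta=0$, one has $V=P=1$ and $D=-1$, so $\dot z=\varepsilon(1-\mu z)$. If $\mu=0$, there is no equilibrium there. If $\mu=\frac12$, there is one, at $z=2$, with eigenvalues $-1\pm i$ and $-\varepsilon/2$.

Off the axis, write $\zeta=e^{s+i\theta}$. Then
\[
\dot s=1+zD,\qquad\dot\theta=P,\qquad\dot z=\varepsilon(V-\mu zP)\,.
\]
The equilibria are given by $P=0$, $V=0$ and $z=-1/D$.

On the circle $|\zeta|=r_j$, the modulus of the $l$-th term of $U+iV$, divided by that of the preceding term, is $R^{(2j-2l+1)(k_l-k_{l-1})}$. This is at least $R$ for $l\le j$, and at most $1/R$ for $l>j$. Hence $U+iV$, with its first derivatives in $(s,\theta)$, agrees there with the $j$-th term up to a relative error $O(1/R)$. That term is $C_je^{k_j(s+i\sigma_j\theta)}$, where $\sigma_j=(-1)^{j+1}$. So $V$ has exactly $2k_j$ zeros on the circle. At each of them $D\ne0$ and
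\begin{equation}\label{signs}
\frac{D_s}{D}=k_j+O(1/R),\qquad
\frac{D_\theta}{D}=-\sigma_jk_j+O(1/R),\qquad
\frac{V_\theta}{D}=\sigma_jk_j+O(1/R)\,.
\end{equation}
Also, $P_s$ has the sign of $-\sigma_j$ on this circle. The Jacobian at the corresponding equilibrium is
\[
\left[\begin{array}{ccc}
-D_s/D&-D_\theta/D&D\\
P_s&0&0\\
\varepsilon(V_s-\mu zP_s)&\varepsilon V_\theta&0
\end{array}\right],
\]
and its characteristic polynomial has the coefficients
\[
\chi_2=\frac{D_s}D,\qquad \chi_1=\frac{P_sD_\theta}D+O(\varepsilon),\qquad\chi_0=-\varepsilon P_sDV_\theta\,.
\]
Fix $R$ large. By (\ref{signs}), all three are positive for small $\varepsilon$. Moreover, $\chi_0\to0$ as $\varepsilon\to0$, while $\chi_2\chi_1$ has a positive limit. So the Routh--Hurwitz conditions hold.
\end{proof}

The alternation between $\zeta$ and $\bar\zeta$ compensates for the alternating sign of $P_s$. This is what allows consecutive circles to carry sinks with no saddles between them.

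\begin{theorem}\label{t:stable}
For $n\ge1$, let $d(n)$ be the least degree of a chaotic system with exactly $n$ equilibria, all stable. Let $m$ be the least positive integer with $N(m)\ge n$. Then
\[
m\le d(n)\le m+4\,.
\]
In particular,
\[
2\sqrt{n/3}-\tfrac13<d(n)<2\sqrt{n/3}+5\,.
\]
The upper bound is realized with all the equilibria being sinks, and with a hidden attractor.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{l:upper}. For the upper bound, put $J_0=\lceil m/2\rceil$. Then $n\le N(m)=J_0(2m-J_0)$, and so
\[
\lfloor n/2\rfloor\le m+(m-1)+\dots+(m-J_0+1)\,.
\]
Subtract $m,m-1,\dots$ from $\lfloor n/2\rfloor$ until the remainder is at most the next of these numbers. This writes $\lfloor n/2\rfloor$ as a sum of $J\le J_0$ distinct integers between $1$ and $m$. Use them as the $k_j$, and take $\mu=0$ for even $n$ and $\mu=\frac12$ for odd $n$.

By Lemma \ref{l:rings}, system (\ref{rings}) has exactly $n$ equilibria, all sinks. Its degree is at most $m+2$, because $2J_0+1\le m+2$. Now apply Theorem \ref{t:set}, with $\mathcal K$ the set of these sinks and with $A$ so close to the identity on $\mathcal K$ that they remain sinks.
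\end{proof}

\section{Discussions}

The equilibria of a 3D polynomial system place no obstruction on chaos. Their set can be any proper algebraic set, and finitely many of them can be given any positions and hyperbolic types. What they determine is the degree. By Theorem \ref{t:set}, the least degree of a chaotic system with given hyperbolic equilibria exceeds the least degree of any system with these equilibria by at most two. Stability is more expensive than chaos, since requiring it of all $n$ equilibria raises the degree from order $n^{1/3}$ to order $n^{1/2}$.

Some questions are left open. Theorem \ref{t:stable} does not give $d(n)$ exactly. For example, $d(1)=2$ by Theorem \ref{t:one}, and a quadratic system with only stable equilibria has at most three of them, but we do not know whether $d(3)=2$. The H\'enon-like attractors are obtained for parameter sets of positive measure, and we have not shown that they persist on open sets, as the Lorenz attractors in Theorem \ref{t:any} do. Finally, the parameters are chosen by successive limits and not given numerically, and the arguments do not decide whether the particular systems simulated in \cite{WC12,WC13} have strange attractors.

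\end{document}
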